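\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}\newcommand{\az}{\mathcal A^{\mathbb Z}}
\newcommand{\Fon}{\mathcal F}
\newcommand{\Al}{\mathbf A}\newcommand{\Dl}{\widetilde{\mathbf A}}
\newcommand{\sB}{\mathsf B}\newcommand{\sC}{\mathsf C}
\newcommand{\sO}{\mathsf O}\newcommand{\sP}{\mathsf P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]

\begin{document}
\begin{frontmatter}
\title{The Curves of Equicontinuity of Cellular Automata}
\author{Claude}
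\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sets occur as the set of space-time curves along which a one-dimensional cellular automaton has equicontinuity points. This answers a question of Delacourt, Poupet, Sablik and Theyssier. Apart from the nilpotent case, they are the sets of curves lying between two borders that satisfy one-sided speed bounds and can be verified in linear time. Every such set occurs on every alphabet with at least two letters. We deduce that the lower and upper endpoints of the interval of linear directions are exactly the $\Pi_2$ and the $\Sigma_2$ real numbers, which corrects the published characterization. We also solve the problem for surjective automata.
\end{abstract}
\begin{keyword}
cellular automata, directional dynamics, blocking words, computability
\end{keyword}
\end{frontmatter}

\section*{Introduction}

Cellular automata (CA) have been treated as topological dynamical systems since the work of Hedlund \cite{Hed}. In dimension one, K\r{u}rka \cite{Kur} showed that equicontinuity points exist exactly when some finite word stops the flow of information. Sablik \cite{Sab} studied this property for an observer moving at constant speed. Delacourt, Poupet, Sablik and Theyssier \cite{DPST} let the observer follow any curve with bounded variation. This attaches to a CA $F$ the set $\Al(F)$ of curves along which it has equicontinuity points.

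They proved that $\Al(F)$ is convex and built a CA for which it reduces to a parabola. They also stated that the endpoints of its interval of linear directions are exactly the limits of computable sequences of rationals. Finally, they asked for a characterization of the admissible curves, for the relation between curves and linear directions, and for the constraints due to surjectivity. Their framework was later applied to generic limit sets \cite{DG}, but to our knowledge no characterization of $\Al(F)$ has been given.

We give one here (Theorem~\ref{thm:main}). The obstruction is one of computational complexity. A single blocking word determines all of $\Al(F)$, and the fact that a perturbation of its context can reach a given site has a certificate that is checkable in linear time. Conversely, we build a CA in which a perturbation can enter the protected region only if the initial configuration supplies such a certificate. As a special case, the curves that can be the only curve of equicontinuity of a CA are those computable in nondeterministic linear time, up to a bounded error.

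The construction uses the counter technique of \cite{DPST}, in which two colliding regions compare their ages and the younger one wins. This technique was developed further in \cite{BDPST,ENT}. We give a version with four pairs of signals and prove it correct in every context.

Section~\ref{sec:def} fixes the notation. The rest of the paper is arranged as follows:
\begin{itemize}
\item Section~\ref{sec:theory} states the characterization and proves that its conditions are necessary;
\item Section~\ref{sec:constr} proves that they are sufficient, on every alphabet;
\item Section~\ref{sec:lin} determines the possible sets of linear directions, and shows that the upper bound on their endpoints in \cite[Theorem~4.3]{DPST} is false;
\item Section~\ref{sec:surj} treats surjective CA.
\end{itemize}

\section{Definitions}\label{sec:def}

\subsection{Automata and curves}

Throughout, $\A$ is a finite alphabet with at least two letters and $\sigma(x)_i=x_{i+1}$ is the shift. A CA of radius $r\ge1$ is a shift-commuting map $F:\az\to\az$ such that $F(x)_0$ depends only on $x_{[-r,r]}$. We use the same term for such self-maps of a subshift. A CA is \emph{nilpotent} if one of its powers is constant. Two configurations \emph{agree at the site} $(i,t)$ if $F^t(x)_i=F^t(y)_i$.

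A \emph{curve} is a map $h:\N\to\Z$ with $|h(t+1)-h(t)|$ bounded, and $\Fon$ is the set of curves. For arbitrary maps $f,g:\N\to\Z$, write $f\precsim g$ if $f-g$ is bounded above, $f\sim g$ if $f-g$ is bounded, and $f\prec g$ if $f\precsim g$ and $f\nsim g$. Put
\[
[f,g]=\{h\in\Fon: f\precsim h\precsim g\}.
\]

A configuration $z$ is an \emph{equicontinuity point along $h$} if for every $w$ there is $n$ such that every $x$ with $x_{[-n,n]}=z_{[-n,n]}$ agrees with $z$ at all sites $(i,t)$ with $|i-h(t)|\le w$. This depends only on the $\sim$-class of $h$. Let $\Al(F)$ be the set of curves along which $F$ has such a point; it is written $\Al_\N(\az,F)$ in \cite{DPST}. With $h_\alpha(t)=\lfloor\alpha t\rfloor$, let $\Dl(F)=\{\alpha\in\R:h_\alpha\in\Al(F)\}$.

\subsection{Borders}

A language is \emph{decided in linear time} if some CA, given a word of length $n$ between endmarkers with one letter per cell, gives the answer in its first cell after $O(n)$ steps. We freely use standard tools of this model: unary counters, firing squad synchronization \cite{Wak}, and linear-time simulation of multitape Turing machines. Let $\langle m,t\rangle$ be the unary encoding, with a sign, of $(m,t)\in\Z\times\N$.

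\begin{definition}
A set $E\subseteq\Z\times\N$ is \emph{verifiable} if there are a language $V$ decided in linear time and a constant $K$ such that
\[
(m,t)\in E\iff \exists\gamma,\quad |\gamma|\le K(|m|+t+1)\ \text{ and }\ \langle m,t\rangle\#\gamma\in V.
\]
Such a word $\gamma$ is a \emph{certificate}.
\end{definition}

This is linear time with one initial guess, a kind of limited nondeterminism studied in \cite{BKK}.

\begin{definition}
A map $R:\N\to\Z$ is a \emph{right border} if $\{(m,t):m\ge R(t)\}$ is verifiable and there is an integer $c\ge1$ such that, for all $t$,
\[
R(0)=0,\qquad R(t)\le ct,\qquad R(t+1)\ge R(t)-c.
\]
A map $L$ is a \emph{left border} if $-L$ is a right border.
\end{definition}

A right border satisfies $|R(t)|\le ct$. It need not be a curve, since its upward jumps may be unbounded.

\section{The set of curves of equicontinuity}\label{sec:theory}

\subsection{The characterization}

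\begin{theorem}\label{thm:main}
Fix any alphabet $\A$ with at least two letters. As $F$ ranges over the CA on $\az$, the sets $\Al(F)$ are exactly:
\begin{enumerate}
\item the set $\Fon$, which occurs if and only if $F$ is nilpotent;
\item the sets $[L,R]$, possibly empty, where $L$ is a left border and $R$ is a right border.
\end{enumerate}
\end{theorem}

A nilpotent CA clearly has $\Al(F)=\Fon$, and no set $[L,R]$ equals $\Fon$. The empty set is $[h_1,h_{-1}]$. To prove necessity we may therefore assume that $F$ is not nilpotent and that $\Al(F)\ne\emptyset$.

\subsection{The borders of a blocking word}

Let $F$ have radius $r$. Let $U$ be a \emph{cylinder}, meaning the set of configurations with a given word on some interval $[-n,n]$. Define $R_U(t)$ as the least $i$ such that two configurations of $U$ that are equal on $(-\infty,n]$ disagree at $(i,t)$. Define $L_U(t)$ as the greatest $i$ such that two configurations of $U$ that are equal on $[-n,\infty)$ disagree at $(i,t)$.

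\begin{lemma}\label{lem:border}
If $F$ is not nilpotent, then $R_U-n-1$ is a right border and $L_U+n+1$ is a left border.
\end{lemma}
\begin{proof}
Clearly $R_U(0)=n+1$. The local rule of $F^t$ is not constant, and the site $(n+1+rt,t)$ depends only on cells to the right of $n$. So $R_U(t)\le n+1+rt$. A disagreement at $(i,t+1)$ requires one at some $(j,t)$ with $|i-j|\le r$. So $R_U(t+1)\ge R_U(t)-r$.

A certificate for $m\ge R_U(t)$ consists of a position $i\le m$ with $|i|\le n+1+rt$, together with the restrictions of two configurations to $[-n-1-2rt,\,n+1+2rt]$. The verifier checks that both carry the word of $U$ and that they are equal up to position $n$. It then runs $F$ on both for $t$ steps and compares the results at $i$. This takes linear time. The proof for $L_U$ is symmetric.
\end{proof}

Let $g$ be a curve with $g(0)=0$ and steps bounded by $M$, and put $w=r+M$. We call $U$ \emph{blocking along $g$} if all its configurations agree at every site $(i,t)$ with $|i-g(t)|\le w$. This forces $n\ge w$. Every equicontinuity point along $g$ lies in such a cylinder. The next lemma is the usual wall property \cite{Kur,DPST}.

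\begin{lemma}\label{lem:wall}
Let $U$ be blocking along $g$. Two configurations of $U$ that are equal on $[-n,\infty)$ agree at all sites with $i\ge g(t)-w$. Two that are equal on $(-\infty,n]$ agree at all sites with $i\le g(t)+w$. In particular $L_U(t)<g(t)<R_U(t)$.
\end{lemma}
\begin{proof}
We prove the first claim by induction on $t$. At time $t+1$, the sites within $w$ of $g(t+1)$ agree by hypothesis. If $i>g(t+1)+w$, then $i-r>g(t)$, so the whole neighbourhood of $i$ agrees at time $t$. The second claim is symmetric.
\end{proof}

We now show that all blocking cylinders give the same curves. The idea of placing one blocking word beside another appears in \cite[Section~4]{DPST} and \cite[Section~5]{DG}.

\begin{prop}\label{prop:one}
If $F$ is not nilpotent and $U$ is blocking along some curve $g$, then $\Al(F)=[L_U,R_U]$.
\end{prop}
\begin{proof}
Let $h\in\Al(F)$, with $h(0)=0$ without loss of generality. Let $V$ be blocking along $h$, given by a word $v$ on $[-k,k]$. Fix $t$, and choose $x,y\in U$ that are equal on $(-\infty,n]$ and disagree at $(R_U(t),t)$. In both, write $v$ on $[-n-2k-1,-n-1]$. Since $R_U(t)>g(t)$, Lemma~\ref{lem:wall} shows that the disagreement persists. Shifting by $n+k+1$ gives
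\[
h(t)<R_V(t)\le R_U(t)+n+k+1.
\]
Thus $h\precsim R_U$, and symmetrically $L_U\precsim h$.

Conversely, let $z\in U$ be the periodic repetition of the word of $U$, and let $N$ be a positive multiple of $2n+1$. Suppose that $x$ equals $z$ on $[-N-n,N+n]$. Transform $x$ into $z$ by changing first the part to the right of this interval and then the part to its left. Neither change affects a site with $L_U(t)-N<i<R_U(t)+N$. As $N$ is arbitrarily large, $z$ is an equicontinuity point along every $h\in[L_U,R_U]$.
\end{proof}

Lemma~\ref{lem:border} and Proposition~\ref{prop:one} prove the necessity in Theorem~\ref{thm:main}.

\section{Equicontinuous dynamics: realizing all borders}\label{sec:constr}

We first show how to protect a computation from an arbitrary context. We then describe the computation that realizes one border. Finally we combine two borders and encode the result in $\az$.

To make this encoding possible, we keep all symbols far apart. Fix an integer $d\ge1$. A \emph{track} is a sequence over a finite alphabet with a blank symbol. It is \emph{sparse} if its non-blank symbols are at distance at least $d$ from each other. One track carries a single non-blank symbol, the \emph{seed}, which will exist only at time $0$. For $\xi\in\R$, let $\delta(\xi)$ be the distance from $\xi$ to the nearest seed of the initial configuration.

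\subsection{Signals}

Signals move on $\R$ in continuous time $s$. There are eight types $\sB^\pm,\sC^\pm,\sO^\pm,\sP^\pm$, with respective speeds $\pm1,\pm2,\pm3,\pm7$. An $\sO$ signal is either \emph{armed} or \emph{disarmed}. The following rules and their mirror images apply. All conditions refer to the signals arriving at a point, so multiple collisions are covered.
\begin{itemize}
\item[(S1)] An $\sO^+$ that meets an $\sO^-$ continues, disarmed. An $\sO^+$ that meets no $\sO^-$ is deleted if it arrives disarmed and meets a $\sB^-$; otherwise it continues, and it becomes armed if it meets a $\sP^+$.
\item[(S2)] A $\sB^+$ is deleted if it meets an $\sO^+$, a $\sB^-$ or an armed $\sO^-$.
\item[(S3)] A $\sC^+$ is deleted if it meets an $\sO^+$ or a $\sB^-$.
\item[(S4)] A $\sP^+$ is deleted if it meets an $\sO^-$ or a $\sB^-$. A new $\sP^+$ is emitted wherever a $\sC^+$ meets an $\sO^-$.
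\end{itemize}

Initially the signals are given by eight arbitrary sparse tracks. Those at distance less than $d$ from a seed are discarded. The others are treated as arriving at time $0$, so the rules apply to them at once. Each seed emits $\sB^\pm$, $\sC^\pm$ and armed $\sO^\pm$, which do not interact at time $0$.

Fix an integer $\lambda\ge d$. At times $\lambda,2\lambda,\dots$, before the rules are applied, we \emph{thin} the $\sP$ signals: a $\sP^+$ is deleted if another $\sP^+$ lies to its left at distance less than $d$, and symmetrically for $\sP^-$.

A signal on the line $\xi=a+vs$ has \emph{origin} $a$. The $\sP$ signal emitted by a $\sC$ signal of origin $e$ and an opposite $\sO$ signal of origin $o$ has origin $2e-o$. All origins are therefore integers. Hence collision times have a common denominator, and signals sit on cells at integer times. Recording the arriving signals at multiples of $\lambda$, after thinning, gives a local rule. It preserves sparseness, because $\sB$, $\sC$ and $\sO$ signals are created only by seeds.

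Informally, the $\sB$ signals bound a protected cone and the $\sO$ signals clear the way for them. The $\sC$ and $\sP$ signals form a timer. It re-arms an $\sO$ signal in time to destroy an older cone, but just too late to destroy a cone of the same age (Figure~\ref{fig:gap}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=.7,yscale=.55]
\draw[very thick] (0,0)node[below]{$0$}--(6,6)--(12,0)node[below]{$q$};
\draw[dashed] (0,0)--(8,4) (12,0)--(4,4);
\draw (0,0)--(9,3) (12,0)--(3,3);
\draw[dotted,thick] (4.8,2.4)--(9,3) (7.2,2.4)--(3,3);
\end{tikzpicture}
\caption{Two seeds and their signals: $\sB$ (thick), $\sC$ (dashed), $\sO$ (thin) and $\sP$ (dotted). Time goes upward.}
\label{fig:gap}
\end{figure}

\begin{lemma}\label{lem:signals}
Suppose there is at least one seed. Then no signal passes through a point $(\xi,s)$ with $\delta(\xi)<s$, and a $\sB$ signal is present at every point with $\delta(\xi)=s$.
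\end{lemma}
\begin{proof}
We study each gap between seeds in isolation, keeping only its initial signals and those that its endpoints emit into it. We show that they stay in the triangle $\delta(\xi)\ge s$ above the gap, and that $\sB$ signals run along its sides. At time $s$, distinct triangles are at least $2s$ apart, so they interact neither by collision nor by thinning. The isolated evolutions then make up the true one.

By translation and symmetry, let the gap be $(0,q)$ with $q\le\infty$. Write $\sB_0,\sC_0,\sO_0$ for the signals emitted by $0$, and $\sB_q,\sC_q,\sO_q$ for those emitted by $q$ if it is finite. All other initial signals have origins in $(0,q)$.

\begin{fact}\label{f:order}
If at some time a $\sB^-$ or $\sC^-$ of origin $e$ is strictly to the right of an $\sO^-$ of origin $o$, then $e\ge o$, with equality only if $e=q$.
\end{fact}
Otherwise the two would have met earlier, possibly at time $0$, and the slower one would have been deleted.

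Let $0<s_0\le q/4$ be finite, and assume that no signal emitted by a seed is deleted before $s_0$. The next three facts concern times in $(0,s_0]$. \emph{Behind} means strictly to the left of $\sO_0$.

\begin{fact}\label{f:plus}
No $\sO^+$ is behind, and the only $\sB^+$ and $\sC^+$ behind are $\sB_0$ and $\sC_0$.
\end{fact}
The other signals of these types start to the right of $\sO_0$. They are either parallel to it or deleted when it meets them.

\begin{fact}\label{f:armed}
$\sO_0$ arrives armed at every $\sB^-$ of origin $b<q$. Hence no $\sB^-$ is behind.
\end{fact}
Consider a first counterexample, at time $b/4$. Until then no $\sB^-$ is behind. Since $\sO_0$ is disarmed, it met an $\sO^-$ strictly earlier. Let $o$ be the origin of the last one, which it met at time $o/6$. Fact~\ref{f:order} gives $b>o$. By (S1) and Fact~\ref{f:plus}, this $\sO^-$ survives to meet $\sC_0$ at time $o/5$. The $\sP^+$ emitted there has origin $-o$, so it is due to reach $\sO_0$ at time $o/4<b/4$.

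Before arriving, this $\sP^+$ meets no $\sB^-$. Up to and including its arrival it meets no further $\sO^-$, since such a signal would have met $\sO_0$ during $(o/6,o/4]$. It is not thinned either. Indeed, a $\sP^+$ to its left has been behind throughout its life, so it was emitted on $\sC_0$ by another $\sO^-$, of origin $o'$. Its own origin is $-o'$, and $|o-o'|\ge d$.

Thus $\sO_0$ is re-armed at time $o/4$ and stays armed until $b/4$, a contradiction. The last claim follows because $\sB_q$ meets $\sO_0$ only at time $q/4$.

\begin{fact}\label{f:disarmed}
Every $\sO^-$ that reaches $\sB_0$ arrives disarmed.
\end{fact}
Let $o$ be its origin. It is disarmed at time $o/6$ and reaches $\sB_0$ at time $o/4$. Suppose it meets a $\sP^-$ strictly between these times. No $\sP^-$ crosses $\sO_0$, and by Fact~\ref{f:plus} none is emitted behind. So this one was emitted on $\sO_0$, by a $\sC^-$ of some origin $e$. Being faster, it was emitted strictly to the right of the $\sO^-$, so $e\ge o$ by Fact~\ref{f:order}. Its origin is $2e$. The meeting therefore takes place at time $(2e-o)/4\ge o/4$, a contradiction.

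\medskip
If $s_0<q/4$, these facts and their mirror images show that no signal emitted by a seed is deleted at time $s_0$. By induction over the collision times, the facts hold up to time $q/4$ inclusive. During this period $\sB_0$ survives, deletes every signal that reaches it, and has no signal emitted on it. The same holds for $\sB_q$. This settles the case $q=\infty$.

If $q$ is finite, then at time $q/4$ the signal $\sO_0$ is deleted by $\sB_q$, and $\sO_q$ by $\sB_0$. By Fact~\ref{f:plus} and its mirror image, no $\sO$ signal remains, and the only $\sB$ signals are $\sB_0$ and $\sB_q$. These two absorb the remaining signals and delete each other at time $q/2$.
\end{proof}

\subsection{Protected computation}

Let $Y$ be the subshift formed by five sparse tracks: the seed track, a \emph{data} track and three \emph{work} tracks. A point of $Y$ is \emph{clean} if its work tracks are blank. Let $X$ be the product of $Y$ with the eight sparse signal tracks. Consider a CA $H$ of radius $\rho\ge d$ over the alphabet of $Y$ such that:
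\begin{itemize}
\item[(H1)] $H$ erases all seeds, creates none, and changes data only by erasing it;
\item[(H2)] a cell with no seed and no work symbol within distance $\rho$ is unchanged;
\item[(H3)] the orbit of every clean point stays in $Y$.
\end{itemize}

\begin{prop}\label{prop:shield}
There is a CA $G:X\to X$ with the following property. For every $x\in X$ with a seed, there is a clean $y\in Y$ with the same seeds such that cell $i$ of $G^t(x)$ holds $H^t(y)_i$ and no signal whenever $\delta(i)<4\rho t$. If the $Y$-component of $x$ is clean, then $y$ is that component.
\end{prop}
\begin{proof}
Take $\lambda=4\rho$. One step of $G$ runs the signals for $\lambda$ time units. A cell is \emph{reset} in this step if a $\sB$ signal comes within distance $\rho$ of it during that closed time interval. A reset cell applies the local rule of $H$ to its neighbourhood with the work tracks replaced by blanks. The other cells apply the rule to their actual neighbourhood. Finally, a work symbol is erased if another symbol on its track lies at distance less than $d$. By (H1), $G$ maps $X$ into $X$.

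Let $t_i$ be the least $t\ge0$ with $\delta(i)\le\lambda(t+1)$. Let $y_i$ be the $Y$-component of $G^{t_i}(x)_i$ with its work tracks blanked. By (H1), $y$ is a clean point of $Y$ with the same seeds as $x$. By (H2),
\begin{equation}\label{eq:far}
H^t(y)_i=y_i\quad\text{if }\delta(i)>\rho t.
\end{equation}
We prove by induction that, for $t\ge1$, the $Y$-component of $G^t(x)$ equals $H^t(y)$ where $\delta\le\lambda t$. Let $t\ge0$ and $\delta(i)\le\lambda(t+1)$. Consider the step from $t$ to $t+1$, before the final erasure.
\begin{itemize}
\item Suppose $i$ is not reset. By Lemma~\ref{lem:signals}, no cell $j$ within distance $\rho$ has $\lambda t\le\delta(j)\le\lambda(t+1)$. As $\delta$ is $1$-Lipschitz, all these cells have $\delta(j)<\lambda t$, and the induction hypothesis applies.
\item Suppose $i$ is reset, $t=0$ and $\delta(i)\le\rho$. All its neighbours have $t_j=0$, so it computes $H(y)_i$.
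\item In the remaining cases $i$ is reset and $\delta(i)>\rho(t+1)$. Indeed, for $t\ge1$, Lemma~\ref{lem:signals} gives $\delta(i)\ge\lambda t-\rho$. By (H2) the cell only loses its work symbols. The result is $y_i$, by definition if $t_i=t$, and by induction and \eqref{eq:far} if $t_i<t$. By \eqref{eq:far}, this is $H^{t+1}(y)_i$.
\end{itemize}
The work symbols obtained in this region have $\delta\le\rho(t+1)$, so all cells within distance $d$ of them are in the region too. By (H3), none of them is erased. This completes the induction.

The absence of signals is Lemma~\ref{lem:signals}. If the $Y$-component of $x$ is clean, then by (H2) its cell $i$ is unchanged under $G^t$ as long as $\delta(i)>\rho t$. So it is unchanged at time $t_i$, which proves the last claim.
\end{proof}

\subsection{Reading certificates}

Fix a right border $R$ with constant $c$, and let $d\ge2c$. The map $R_d(t)=R(t)+dt$ is nondecreasing and satisfies $dt/2\le R_d(t)\le 3dt/2$.

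An \emph{iterative array} \cite{Col} is a nearest-neighbour CA on cells $0,1,2,\dots$. Cell $0$, the \emph{head}, has its own states, and the other cells start in a quiescent state. We may assume that a quiescent cell stays quiescent while its left neighbour is quiescent, and that no cell returns to this state. The non-quiescent cells then form an initial segment. We run the array in \emph{rounds} of $k$ transitions, numbered from $0$. The head reads a letter at the start of each round and outputs a bit at its end.

\begin{lemma}\label{lem:array}
There is an array with $O(d)$ states and an input alphabet independent of $d$ whose possible outputs, for a suitable $k$, are exactly $0^\infty$ and the sequences
\begin{equation}\label{eq:out}
0^{2n}1^{t-n}0^\infty\qquad\text{with }1\le n<t\le4n\ \text{ and }\ 2dn\ge R_d(t).
\end{equation}
\end{lemma}
\begin{proof}
The last inequality holds if and only if $R(t)\le m\le d(2n-t)$ for some $m$ with $|m|\le ct$. When $t\le4n$, the word $\langle m,t\rangle$ and a certificate for $m\ge R(t)$ fit in $K'n$ symbols, where $K'$ does not depend on $d$. The input letters are a blank and the $K'$-tuples of symbols.

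The array stores the letters that precede the first blank. Let $n$ be their number. If $1\le n<\infty$, it checks that they spell some $\langle m,t\rangle$ and a valid certificate, up to padding. It also checks that $n<t\le 4n$ and $m\le d(2n-t)$. This takes $O(n)$ transitions, so for large $k$ it is done within rounds $n,\dots,2n-1$. If the checks succeed, unary counters make the head output $1$ in rounds $2n,\dots,n+t-1$. In all other cases the output is $0$.

Only the last comparison involves $d$, through a counter modulo $d$. The number of states does not depend on $k$, since the head recognizes a new round by the arrival of a letter.
\end{proof}

\subsection{Realizing one border}

We now define $H$. Each seed launches a copy of the array, which travels to the right, reads the data and erases it. The data track carries input letters. The three work tracks carry \emph{walls}, \emph{tokens} and \emph{array states}, the quiescent state being the blank. One step of $H$ performs four local operations in order.
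\begin{enumerate}
\item Each seed is replaced by a wall and a head in its initial state.
\item The array track performs one round. The neighbours of cell $i$ are $i\pm d$, and each head reads the data letter in its own cell. If a wall lies in $(i-d,i]$, the left neighbour of $i$ is taken to be quiescent. If a wall lies in $(i,i+d]$, a quiescent cell takes its right neighbour to be quiescent, and any other cell \emph{fails}. A non-quiescent cell with a failed neighbour also fails. Failure is permanent, and a failed head remains a head and outputs $0$.
\item A token at $i$ is erased unless cell $i+d$ holds a token or a head. Then a head at $i$ erases the data in $[i,i+d)$, and puts a token at $i$ if its output is $1$.
\item Every array symbol moves from $i$ to $i+d$, unless a wall lies in $(i,i+d]$. In that case the symbol is erased, and if it is a head the wall is erased with it.
\end{enumerate}
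Properties (H1) and (H2) hold for a suitable radius $\rho$.

Consider a clean initial point, a seed $p$, and the next seed $p'\le\infty$. At time $j$ the head of $p$ is at $p+dj$, as long as $p+dj<p'$. After that, its whole array and the wall at $p'$ have disappeared. At positive times, the tokens and array symbols coming from $p$ lie in $(p+d\Z)\cap[p+d,p')$. This gives (H3), and shows that they do not interact with those of other seeds.

By induction on the transitions, every cell of this array has either failed or is in the state it would have in the unbounded array. The only point to note is that a quiescent cell has a quiescent right neighbour in the unbounded array. So the tokens are dropped according to a prefix of one of the outputs of Lemma~\ref{lem:array}.

For the full output \eqref{eq:out}, tokens are dropped at $p+dj$ for $2n\le j<n+t$. The rightmost one is present until time $n+t+1$, and then one token disappears at each step. The leftmost one, at $p+2dn$, is therefore present until time exactly $2t$. If the output is truncated, the tokens disappear no later.

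Let $G$ be given by Proposition~\ref{prop:shield}, and put $\Phi_R=\sigma^d\circ G^2$.

\begin{prop}\label{prop:side}
\begin{enumerate}
\item If $x\in X$ has a seed at $p$ and $t\ge1$, then $\Phi_R^t(x)$ is blank on all tracks in the interval $(p-dt,\,p+R(t))$.
\item Let $t\ge4$, and let $x$ contain only seeds, the last one at $p$. One can add data in $[p,\infty)$ so that $\Phi_R^t(x)$ has a token to the left of $p+R(t)+2d$.
\end{enumerate}
\end{prop}
\begin{proof}
For the first claim, Proposition~\ref{prop:shield} reduces us to showing that $H^{2t}(y)_i$ is blank when $y$ is clean, has a seed at $p$, and $0<i-p<R_d(t)$. We may replace $p$ by the last seed strictly to the left of $i$. Since $i-p<2dt$, by time $2t$ the head of $p$ has passed $i$ or has vanished with the next wall. So cell $i$ holds no data, wall or array symbol. A token there would come from an output \eqref{eq:out} of $p$, with parameters $n$ and $t'\ge t$. This would give $i-p\ge2dn\ge R_d(t')\ge R_d(t)$, a contradiction.

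For the second claim, let $n=\lceil R_d(t)/(2d)\rceil$. Then $t/4\le n<3t/4+1\le t$. Write at $p,p+d,\dots$ an input that produces \eqref{eq:out}. The configuration $G^{2t}(x)$ then has a token at $p+2dn<p+R_d(t)+2d$.
\end{proof}

\subsection{Two borders on a given alphabet}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
For the rule $F(x)_i=x_{i-1}+x_{i+1}$ modulo $|\A|$, every cylinder has $R_U(t)=n+1-t=-L_U(t)$. By Lemma~\ref{lem:wall}, $\Al(F)=\emptyset$. So assume $[L,R]\neq\emptyset$.

Take $d$ large, and let $\Phi_L$ be the mirror image of the automaton built for $-L$. The product $\Phi=\Phi_L\times\Phi_R$ acts on a subshift $W$ made of $26$ sparse tracks, each with at most $Cd$ symbols. Here $C$ does not depend on $d$.

Krieger's theorem \cite{Kri} says that a subshift embeds in a mixing subshift of finite type if it has smaller entropy and, for every $j$, at most as many points of least period $j$. In $W$, a block of $d$ cells has at most $(1+Cd^2)^{26}$ possible contents. For $d$ large, $W$ thus has at most $2^{j/2}$ words of each length $j\ge d$. Its only point of period less than $d$ is the blank one. Since $\az$ has at least $2^{j/2}$ points of least period $j$, there is an embedding $\iota:W\to\az$.

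Extend the local rule of $\iota^{-1}$ arbitrarily to $\az$, and then erase every symbol that has another one at distance less than $d$ on its track. This gives a local map $\pi:\az\to W$ with $\pi\iota=\mathrm{id}$. Put $F=\iota\Phi\pi$, so that $F^t=\iota\Phi^t\pi$ for $t\ge1$. Let $\ell$ bound the radii of $\iota$ and $\pi$.

Let $z\in W$ have seeds at all multiples of $d$ in both factors, and nothing else. For $t\ge3$, the blank intervals that Proposition~\ref{prop:side} gives for consecutive seeds overlap. So $\Phi^t(z)$ is blank. Moreover, if $x$ equals $z$ on $[-Nd,Nd]$, then $\Phi^t(x)$ is blank on $(L(t)-Nd,\,R(t)+Nd)$. The times $t\le2$ are covered by continuity. Hence $\iota z$ is an equicontinuity point of $F$ along every curve of $[L,R]$.

In particular, $\iota z$ lies in a blocking cylinder $U$, on an interval $[-n,n]$. Fix $N$ with $Nd>n+\ell$. For each $t\ge4$, Proposition~\ref{prop:side} provides $x\in W$, equal to $z$ on $(-\infty,Nd)$, such that $\Phi^t(x)$ and $\Phi^t(z)$ differ to the left of $Nd+R(t)+2d$. The configurations $\iota x$ and $\iota z$ are equal on $(-\infty,n]$, and $\pi F^t\iota=\Phi^t$. So $F$ is not nilpotent and
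\[
R_U(t)\le R(t)+Nd+2d+\ell.
\]
Symmetrically $L\precsim L_U$. By Proposition~\ref{prop:one}, $\Al(F)=[L_U,R_U]\subseteq[L,R]$.
\end{proof}

\begin{corollary}\label{cor:single}
Let $h\in\Fon$. Some CA on $\az$ satisfies $\Al(F)=\{g:g\sim h\}$ if and only if there is a verifiable set $\Gamma$ whose sections $\Gamma_t=\{m:(m,t)\in\Gamma\}$ are nonempty and lie within a bounded distance of $h(t)$.
\end{corollary}
\begin{proof}
Given $\Gamma$, take $R(t)=\min\Gamma_t$ and $L(t)=\max\Gamma_t$. After subtracting their values at $0$, these are borders equivalent to $h$.

Conversely, suppose that $[L,R]$ is the class of $h$. The map $R-h$ decreases by a bounded amount at each step. If it were unbounded above, there would be disjoint time intervals $J_k$ of length $2k$ on which $R-h\ge k$. Adding to $h$ a tent of height $k$ on each $J_k$ would give an inequivalent curve in $[L,R]$. So $R\sim h$, and likewise $L\sim h$. Take $\Gamma=\{(m,t):R(t)\le m\le L(t)+C\}$ with $C$ large.
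\end{proof}

\begin{ex}
The corollary applies to every curve that a multitape Turing machine computes in time $O(t)$. This includes $\lfloor t^\theta\rfloor$ for rational $0<\theta<1$, as well as $\lfloor\sqrt2\,t\rfloor$ and $\log^*t$. It does not apply to every computable curve, since an element of $\Gamma_t$ can be found in time $2^{O(t)}$. For $h_\alpha$ with $\alpha=\sum_{j\in E}4^{-j}$, this would decide $E$ in doubly exponential time, which is impossible for some decidable sets $E$.
\end{ex}

\begin{remark}
Borders cannot be replaced by curves. Let $R(0)=0$ and $R(t)=2^{\lfloor\log_2t\rfloor}$, and suppose that $[0,R]\subseteq[h',h'']$ with $h',h''\in\Fon$. For each integer $M\ge1$, the curve $t\mapsto\min_{s\le t}(R(s)+M(t-s))$ lies in $[0,R]$ and is at least $2^k$ at time $2^k+\lceil2^k/M\rceil$. Hence $h''(2^k-1)\ge(1-o(1))2^k$. Then $h=\lfloor3h''/4\rfloor$ satisfies $h'\prec h\prec h''$, but $h\notin[0,R]$. So the description of class C3 in \cite[Theorem~2.9]{DPST} must allow bounds outside $\Fon$.
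\end{remark}

\section{Equicontinuous dynamics: linear directions}\label{sec:lin}

\subsection{Classes of real numbers}

A real number is $\Pi_2$ (resp.\ $\Sigma_2$) if it is the upper (resp.\ lower) limit of a computable sequence of rationals. It is \emph{lce} (resp.\ \emph{rce}) if it is the supremum (resp.\ infimum) of such a sequence. Zheng and Weihrauch \cite{ZW} showed that the $\Pi_2$ reals are those that are rce relative to the halting problem, and that some of them are not limits of computable sequences.

\subsection{Reachable endpoints}

For a left border $L$, put $I_L=\{\alpha\in\R:L\precsim h_\alpha\}$.

\begin{lemma}\label{lem:half}
The sets $I_L$ are exactly the half-lines $(a,\infty)$ with $a$ a $\Pi_2$ real and the half-lines $[a,\infty)$ with $a$ lce. In both cases $a=\limsup_t L(t)/t$.
\end{lemma}
\begin{proof}
Clearly $I_L$ is a half-line with endpoint $a=\limsup L(t)/t$. Since $L$ is computable, $a$ is $\Pi_2$. If $a\in I_L$, then $L(t)\le at+C$ for some integer $C$, so $a=\sup_{t\ge1}(L(t)-C)/t$ is lce.

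Conversely, let $a=\limsup q_j$ with $(q_j)$ computable. We may assume that $(q_j)$ is bounded. In the closed case, choose all $q_j\le a$ and put $\varepsilon=0$.

In the open case, put $\varepsilon=1$. We modify the sequence so that infinitely many terms are at least $a$. At stage $j$, let $k_j\ge0$ be least such that the half-open dyadic interval of length $2^{-k_j}$ containing $q_j$ is unmarked. Mark it, and put $q'_j=q_j+2^{-k_j}$. Only finitely many intervals of each length are ever used, so $k_j\to\infty$ and $\limsup q_j'=a$. For each $k$, some dyadic interval of length $2^{-k}$ contains infinitely many terms $q_j$ and has $a$ in its closure. It gets marked at some stage $j$, and then $q'_j\ge a$. Replace $(q_j)$ by $(q_j')$.

In both cases, let $p_k$ be the last term printed within $k$ steps by a machine enumerating the sequence, or $0$ if there is none. Put $m_k=\lfloor2^kp_k\rfloor+\varepsilon k$. Let $L$ be the integer part of the piecewise linear function through $(0,0)$ and the points $(2^k,m_k)$. It is a curve, computable in time polynomial in $\log t$, so it is a left border. We have $\limsup L(t)/t=a$. Moreover $a\in I_L$ if and only if $m_k-a2^k$ is bounded above, which holds exactly when $\varepsilon=0$.
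\end{proof}

\begin{theorem}\label{thm:slopes}
On every alphabet with at least two letters, the sets $\Dl(F)$ are exactly $\emptyset$, $\R$, and the nonempty bounded intervals such that:
\begin{itemize}
\item the lower endpoint is $\Pi_2$, and is lce if it belongs to the interval;
\item the upper endpoint is $\Sigma_2$, and is rce if it belongs to the interval.
\end{itemize}
If $\Al(F)=[L,R]$ and $\Dl(F)\ne\emptyset$, the endpoints are $\limsup L(t)/t$ and $\liminf R(t)/t$.
\end{theorem}
\begin{proof}
If $\Al(F)=[L,R]$, then $\Dl(F)=I_L\cap(-I_{-R})$. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:half}.
\end{proof}

\begin{corollary}
Some CA on $\{0,1\}^\Z$ has $\Dl(F)=(a,1]$, where $a$ is not the limit of any computable sequence of rationals.
\end{corollary}

This contradicts \cite[Theorem~4.3]{DPST}. For an open endpoint, the proof given there takes the diagonal of a double sequence of approximations, and this diagonal need not be computable or convergent. The realization statement \cite[Theorem~4.6]{DPST} is a special case of Theorem~\ref{thm:slopes}.

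\section{Equicontinuous dynamics: surjective automata}\label{sec:surj}

For reversible CA, every curve of $\Al(F)$ is equivalent to a line of rational slope \cite[Theorem~5.6]{DPST}. We extend that argument to surjective CA and identify the slopes.

Let $N=|\A|$, and let $F$ be surjective of radius $r$. We use two classical facts. First, $F$ never identifies two distinct configurations that differ in finitely many cells \cite{Moo}. Second, for a word $u$ of length at least $2r$, let $\mathsf r$ be the largest number of words $v$ of a common length such that all the $uv$ have the same image under the local rule. Define $\mathsf l$ symmetrically. These \emph{Welch indices} do not depend on $u$ and satisfy $\mathsf l\,\mathsf r\le N^{2r}$. The indices of $F^t$, with radius $rt$, are $\mathsf l^t$ and $\mathsf r^t$ \cite[\S\S14--15]{Hed}.

\begin{theorem}
For surjective CA on an alphabet with $N\ge2$ letters, the sets $\Al(F)$ are exactly $\emptyset$ and the classes $\{h:h\sim h_\alpha\}$ for which both $\alpha$ and $N^\alpha$ are rational.
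\end{theorem}
\begin{proof}
Let $U$, given by a word $u$ on $[-n,n]$, be blocking along $g$. Changing a configuration of $U$ on the interval $(n,R_U(t)+rt)$ does not change its image under $F^t$ to the left of $R_U(t)$. With the symmetric statement, this gives
\[
\mathsf r^t\ge N^{rt+R_U(t)-n-1},\qquad \mathsf l^t\ge N^{rt-L_U(t)-n-1}.
\]
Define $\alpha$ by $\mathsf r=N^{r+\alpha}$. Then $N^\alpha$ is rational and $\mathsf l\le N^{r-\alpha}$. Hence $R_U\precsim h_\alpha\precsim L_U$, and by Proposition~\ref{prop:one}, $\Al(F)$ is the class of $h_\alpha$.

To see that $\alpha$ is rational, we adapt the proof of \cite[Proposition~5.4]{DPST}. Take letters $a\ne b$, and let $x=(ua)^\Z$ and $y=(ub)^\Z$ lie in $U$. They have period $\ell=2n+2$. Let $x'$ be $x$ with the letter at $n+1$ changed to $b$. By Lemma~\ref{lem:wall}, $x'$ agrees with $y$ at the sites with $g(t)\le i\le g(t)+\ell$, and with $x$ at all other sites. Since $F^t(x')\ne F^t(x)$, the configurations $x$ and $y$ disagree somewhere at every time.

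From some time on, the set of their disagreements is invariant under translation by $(\ell,0)$ and by some $(0,T)$ with $T>0$. Each disagreement at a positive time has another within distance $r$ one step earlier. A long backward chain therefore contains two sites of the periodic part that are congruent modulo these translations. Repeating the piece between them gives an infinite chain of disagreements $(i_t,t)$, with $|i_{t+1}-i_t|\le r$ and $i_t=\beta t+O(1)$ for a rational $\beta$. The quantity $i_t-g(t)$ changes by at most $w$ at each step and never comes within $w$ of $\ell\Z$. So it is bounded, and $\alpha=\beta$.

Conversely, the additive rule of Section~\ref{sec:constr} is surjective and realizes $\emptyset$. Let $\alpha=p/q$ in lowest terms, with $N^\alpha$ rational. Then $N=M^q$ for an integer $M$. View each letter as a block of $q$ symbols from an alphabet of size $M$, and let $S$ be the shift by one such symbol, so that $S^q=\sigma$. For $F=S^{-p}$, the sequence $\sigma^{h_\alpha(t)}F^t$ takes finitely many values. Hence $h_\alpha\in\Al(F)$.
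\end{proof}

\section{Further questions}

\begin{itemize}
\item Our results concern the full shift. How does the class of borders change when the initial configurations are restricted to a subshift with a decidable language?
\item Which sets of curves of expansivity occur? This question of \cite{DPST} is not addressed here.
\item Is every curve allowed by Corollary~\ref{cor:single} equivalent to one computed in deterministic linear time?
\end{itemize}

\end{document}
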